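\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\thc}{\theta_{\rm c}}
\newcommand{\thx}{\theta_{\rm ext}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Thermodynamically consistent micromagnetics across\\[.2em]
the Curie point: global strong solutions\\[.2em] in three dimensions}

\bigskip
\begin{center}
\begin{minipage}{.88\textwidth}\small
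\noindent{\it Abstract}:
The microscopic model of the ferro/paramagnetic transition couples a flow rule for the magnetization, including precession, dry friction and the demagnetizing field, with a heat equation driven by dissipation and by the magnetocaloric effect. Its global theory has been one of weak solutions. We prove that in three dimensions it has a unique global strong solution, without smallness of the data, under one explicit inequality between the exchange constant and the heat conductivity. The inequality always holds if the heat capacity tends to infinity with temperature, however slowly. For a constant heat capacity the thermal coupling is scale-critical, and the inequality holds for any strength of the coupling once the exchange constant is small. The proof rests on a weighted local estimate of the dissipation that is linear in the local energy.

\medskip
\noindent{\it AMS Subj. Classification}: 35B65, 35K59, 35Q60, 35Q79, 78A30, 80A17.
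\end{minipage}
\end{center}

\section{Introduction, static problem and its thermal coupling}

Brown's micromagnetics \cite{brown} describes a rigid magnet occupying a bounded domain $\Om\subset\R^3$ by its magnetization $m:\Om\to\R^3$. Far below the \emph{Curie temperature} $\thc$ the length of $m$ may be treated as fixed. Near $\thc$ it varies, and the static states at a temperature $\theta$ minimize the \emph{Gibbs energy}
\begin{equation}\label{gibbs}
G_\e(m)=\int_\Om\Big(\psi(m,\theta)+\frac12m\cdot\nabla u_m+\frac\e2|\nabla m|^2-h\cdot m\Big)\dd x
\end{equation}
with no pointwise constraint. Here $\e>0$ is the exchange constant and $h$ is the applied field. The magnetostatic potential $u_m$ solves $\diver(\mu_0\nabla u_m-\chi_\Om m)=0$ in $\R^3$ with $\nabla u_m\in L^2$. The density $\psi$ has the Landau form
\begin{equation}\label{landau}
\psi(m,\theta)=\phi(m)+a_0(\theta-\thc)|m|^2-\psi_0(\theta),\qquad a_0>0,
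\end{equation}
where $\phi$ consists of the anisotropy and a quartic term.

For small $\e$ the minimizers develop a fine structure, whose limit is described by Young measures \cite{desimone,james-kinderlehrer}. Bene\v sov\'a, Kru\v z\'\i k and Roub\'\i\v cek \cite{BKR} built on this a mesoscopic evolution model in which hysteresis and viscosity produce heat, and they showed that it has weak solutions. Its microscopic counterpart, with $\e>0$, is the theory of Podio-Guidugli, Roub\'\i\v cek and Tomassetti \cite{PRT}. This counterpart is our subject. Weak solutions were constructed in \cite{PRT}, with eddy currents and pinning in \cite{roubicek-tomassetti}, and for deformable magnets in \cite{roubicek-landau}. A model with prescribed temperature was studied in \cite{banas}, and a different phase-field model was shown to be well posed in \cite{berti}. For the Landau--Lifshitz--Bloch equation \cite{garanin} at a fixed temperature we refer to \cite{le,LST}.

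To our knowledge two basic questions about the coupled three-dimensional system have remained open. The first is whether it determines the evolution, that is, whether regular data have a unique solution that stays regular. For saturated magnets the answer is negative: the Landau--Lifshitz--Gilbert equation has singularities \cite{ding-wang} and non-unique weak solutions \cite{alouges-soyeur}. The second is whether it can be solved globally, even weakly, for a \emph{constant heat capacity}, which is the simplest choice in \eqref{landau}, cf.\ \cite[Section~2.1]{roubicek-landau}. The energy does not control the magnetocaloric heat $\theta\,m\cdot\dot m$. The usual remedy is to let the heat capacity grow like a power of $\theta$, as in \cite{roubicek-thermo}. For quadratic viscosity, \cite{BKR} requires at least linear growth.

Our main result, Theorem~\ref{thm-main}, gives a unique global strong solution as long as
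\begin{equation}\label{criterion}
2a_0\,\e\,\|m\|_{L^\infty}^2<3\alpha\liminf_{\theta\to\infty}\kappa(\theta),
\end{equation}
where $\alpha$ is the longitudinal damping and $\kappa$ is the heat conductivity, taken comparable to the heat capacity. The left-hand side of \eqref{criterion} is a priori $O(\e+\sqrt\e)$. So the first question has a positive answer, for all data and parameters, whenever the heat capacity tends to infinity. For a constant heat capacity both questions have a positive answer when $\e$ is small, which is the regime that motivates the mesoscopic model. A constant heat capacity with \eqref{criterion} violated is not settled here.

The main difficulty is thermal, and the main new tool is Proposition~\ref{prop-weighted}. We complete the square in the heat source and use the equation for $|m|^2$. This turns the magnetocaloric heat into a cross-diffusion term, which conduction dominates under \eqref{criterion}. The outcome does not bound the dissipation in $L^1$, but it does bound the flux of energy, which suffices.

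Several ingredients are borrowed. Testing a heat equation by a negative power of its solution goes back to Boccardo and Gallou\"et \cite{BG}. A bound like \eqref{criterion} appears in Tao's work on chemotaxis with consumption \cite{tao}. The comparison with constant coefficients is that of partial regularity theory \cite{giaquinta-struwe}. Subsolutions and Green's functions were used to obtain regularity everywhere in \cite{hildebrandt-widman,struwe,trokhimtchouk}, and Kato's class is taken from \cite{aizenman-simon}.

Section~\ref{sec-model} formulates the evolution problem and Section~\ref{sec-main} states the main result. Section~\ref{sec-proof} contains the proof. Section~\ref{sec-constant} treats the constant heat capacity.

\section{Evolution problem, dissipation, heat equation}\label{sec-model}

The driving force $-G_\e'(m)$ is balanced by two forces. The first, $A(m)\dot m$, contains viscosity and precession. We require
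\begin{equation}\label{A-structure}
A(s)s=A(s)^{\sf T}s=\alpha s,\qquad A(s)v\cdot v>0\quad\text{for all }s\in\R^3,\ v\ne0,
\end{equation}
with a constant $\alpha>0$. Examples are the Gilbert form $A(s)v=\alpha v-g(|s|^2)\,s\times v$ and the Landau--Lifshitz--Bloch form $A(s)^{-1}v=v/\alpha+g\,s\times v$. The second force is a dry friction $\sigma\in\partial\delta_S^*(\dot m)$, responsible for hysteresis. Here $\delta_S^*(v)=\max_{\sigma\in S}\sigma\cdot v$ is the support function of a compact convex set $S\ni0$. The choice $S=\{0\}$ is allowed.

By \eqref{landau} the \emph{entropy} is $s=\psi_0'(\theta)-a_0|m|^2$. With Fourier's law it obeys
\[
\theta\dot s-\diver(\kappa(\theta)\nabla\theta)=A(m)\dot m\cdot\dot m+\delta_S^*(\dot m)\ge0 .
\]
Let $c(\theta)=\theta\psi_0''(\theta)$ be the \emph{heat capacity}. Put $\Gamma=\partial\Om$, $Q=(0,T)\times\Om$ and $\Sigma=(0,T)\times\Gamma$. The problem reads
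\begin{subequations}\label{system}
\begin{align}
&A(m)\dot m+\sigma=\e\Delta m-\phi'(m)-2a_0(\theta-\thc)m+h-\nabla u_m,\quad \sigma\in\partial\delta_S^*(\dot m)&&\text{in }Q,\label{flow}\\
&c(\theta)\dot\theta-\diver(\kappa(\theta)\nabla\theta)=A(m)\dot m\cdot\dot m+\delta_S^*(\dot m)+2a_0\theta\,m\cdot\dot m&&\text{in }Q,\label{heat}\\
&\partial_nm=0,\qquad\kappa(\theta)\partial_n\theta+b\theta=b\thx&&\text{on }\Sigma,\label{bc}\\
&m(0)=m_0,\qquad\theta(0)=\theta_0&&\text{in }\Om .
\end{align}
\end{subequations}
The operator $m\mapsto\nabla u_m|_\Om$ is symmetric on $L^2(\Om;\R^3)$. By the Calder\'on--Zygmund theorem it is bounded on $L^p(\Om;\R^3)$ for $1<p<\infty$. We use the \emph{enthalpy}, the \emph{Kirchhoff variable}, and half the squared magnetization:
\[
w=\int_0^\theta c(s)\dd s,\qquad U=\int_0^\theta\kappa(s)\dd s,\qquad\rho=\tfrac12|m|^2 .
\]
The left-hand side of \eqref{heat} equals $\dot w-\Delta U=\dot w-\diver(\mathcal K\nabla w)$ with $\mathcal K=\kappa/c$.

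\subsection{Normalization and basic identities}\label{sec-normal}

Take $\e t/\alpha$ as the new time and $2a_0\theta/\e$ as the new temperature. Divide \eqref{flow} by $\e$ and \eqref{heat} by $\e^2/\alpha$. The new system has the same form with $\alpha=\e=2a_0=1$, and its conductivity is $\alpha\kappa/(2a_0\e)$. In these units put
\[
f_0=h-\nabla u_m-\phi'(m)+\thc m,\qquad f=f_0-\sigma,\qquad Z=\dot m+\theta m,\qquad e=w+\tfrac12|\nabla m|^2 .
\]
Then we have
\begin{subequations}\label{ident}
\begin{align}
&A(m)\dot m=\Delta m-\theta m+f,\label{id-m}\\
&\dot\rho-\Delta\rho+|\nabla m|^2+\theta|m|^2=f\cdot m,\label{id-rho}\\
&\dot w-\Delta U=A(m)Z\cdot Z+\theta\big(|\nabla m|^2-\Delta\rho-f\cdot m\big)+\sigma\cdot\dot m,\label{id-heat}\\
&\dot e-\Delta U=\diver(\nabla m^{\sf T}\dot m)+f_0\cdot\dot m .\label{id-energy}
\end{align}
\end{subequations}
Indeed, \eqref{id-rho} is \eqref{id-m} multiplied by $m$. For \eqref{id-heat}, note that $\delta_S^*(\dot m)=\sigma\cdot\dot m$ and that \eqref{A-structure} gives
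\[
A(m)\dot m\cdot\dot m+\theta\dot\rho=A(m)Z\cdot Z-\theta\big(\dot\rho+\theta|m|^2\big).
\]
Now insert \eqref{id-rho}. Finally, \eqref{id-energy} is the sum of \eqref{heat} and of \eqref{id-m} multiplied by $\dot m$. It is understood weakly, with no flux $\nabla m^{\sf T}\dot m$ through $\Gamma$.

Suppose that $c$ and $\kappa$ are constant and that $f$ and $\sigma$ are dropped. Then \eqref{ident} is invariant under
\begin{equation}\label{scaling}
(m,\theta)\mapsto\big(m(r^2t,rx),\,r^2\theta(r^2t,rx)\big).
\end{equation}
Thus the thermal coupling does not weaken at small scales, and the energy $\int e\dd x$ is supercritical in three dimensions.

\section{Strong formulation, data qualification and main results}\label{sec-main}

As usual, $W^{2,1}_p(Q)$ is the space of functions $u$ with $u,\dot u,\nabla u,\nabla^2u\in L^p(Q)$.

\begin{definition}[Strong solution]
A pair $(m,\theta)$ with $\theta\ge0$ is a \emph{strong solution} on $[0,T]$ if $m,\theta\in W^{2,1}_p(Q)$ for every $p<\infty$, and \eqref{system} holds almost everywhere with some $\sigma\in L^\infty(Q;\R^3)$.
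\end{definition}

In particular $m$, $\theta$ and their gradients are H\"older continuous on $\overline Q$.

\medskip\noindent{\bf Data qualifications:}
The domain $\Om\subset\R^3$ is bounded and smooth, and $\e,a_0,\thc,\mu_0>0$. Moreover:
\begin{subequations}\label{ass}
\begin{align}
\intertext{Anisotropy energy:}
&\phi\in C^2(\R^3),\qquad\phi'(s)\cdot s\ge b_0|s|^4-C\quad\text{with some }b_0>0.\label{ass-phi}
\intertext{Dissipation:}
&A\in C^1(\R^3;\R^{3\times3})\text{ satisfies \eqref{A-structure}},\qquad S\subset\R^3\text{ is compact and convex},\quad0\in S.
\intertext{Heat capacity and conductivity: $c,\kappa\in C^1([0,\infty))$ are positive, and}
&\inf c>0,\qquad(1+\theta)|c'(\theta)|\le Cc(\theta),\qquad\lim_{\theta\to\infty}\frac{\kappa(\theta)}{c(\theta)}=k\in(0,\infty).\label{ass-c}
\intertext{External field and external temperature:}
&h\in C^1([0,\infty)\times\overline\Om;\R^3)\text{ is bounded},\qquad b,\thx\in C^1([0,\infty)\times\Gamma),\quad b,\thx\ge0.
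\intertext{Initial conditions:}
&m_0,\theta_0\in W^{2-2/p}_p(\Om)\text{ for all }p<\infty,\qquad\theta_0\ge0,\qquad\text{\eqref{bc} holds at }t=0.\label{ass-ic}
\end{align}
\end{subequations}
By \eqref{ass-c}, $\mathcal K$ lies between two positive constants, and $\inf\kappa>0$. We write
\[
\kappa_\infty=\liminf_{\theta\to\infty}\kappa(\theta)\in(0,\infty].
\]

\begin{theorem}\label{thm-main}
Let \eqref{ass} hold. There is a constant $C_*$, depending only on $\Om$, $\mu_0$, $\phi$, $\alpha$, $a_0\thc$, $S$ and on bounds for $|h|$ and $|m_0|$, with the following property. If
\begin{equation}\label{main-cond}
2a_0C_*(\e+\sqrt\e)<3\alpha\kappa_\infty,
\end{equation}
then \eqref{system} has exactly one strong solution on $[0,T]$ for every $T>0$. Its temperature is positive if $\theta_0$ and $\thx$ are positive.

In particular, if $c(\theta)\to\infty$ as $\theta\to\infty$, this holds for all parameters and all data satisfying \eqref{ass}.
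\end{theorem}

\begin{proof}[Scenario of the proof]
Proposition~\ref{prop-local} gives a unique solution on a maximal interval $[0,T_*)$, together with the sign of $\theta$. Proposition~\ref{prop-bound} provides $C_*$ and shows that \eqref{main-cond} implies \eqref{criterion}. Propositions~\ref{prop-weighted} and~\ref{prop-decay} show that under \eqref{criterion} the energy cannot concentrate. Proposition~\ref{prop-cont} concludes that $T_*=\infty$. If $c\to\infty$, then $\kappa_\infty=\infty$ by \eqref{ass-c}, so \eqref{main-cond} holds.
\end{proof}

\section{Local solutions, a-priori estimates, and continuation}\label{sec-proof}

For $z=(t_0,x_0)$ with $x_0\in\overline\Om$ put $\Om_r(x_0)=\Om\cap B_r(x_0)$ and $Q_r(z)=(t_0-r^2,t_0)\times\Om_r(x_0)$. We use the following linear results.

\medskip\noindent(L1) \emph{Systems} \cite{DHP,solonnikov}. Let $p>3$, and let $B$ be a continuous matrix field on $\overline Q$ with $Bv\cdot v\ge\nu|v|^2$, $\nu>0$. The problem $B\dot u-\Delta u=F$, $\partial_nu=g$, $u(0)=u_0$, with $\partial_nu_0=g(0)$, has a unique solution, and
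\[
\|u\|_{W^{2,1}_p(Q)}\le C\Big(\|F\|_{L^p(Q)}+\|g\|_{W_p^{1-1/p,\,1/2-1/(2p)}(\Sigma)}+\|u_0\|_{W^{2-2/p}_p(\Om)}\Big).
\]
The constant depends on $B$ only through $\nu$, $\sup|B|$ and the modulus of continuity. If $B$ is constant, $r\le1$, and $B\dot u=\Delta u$ in $Q_r(z)$ with $\partial_nu=0$ on $\Gamma\cap B_r(x_0)$, then
\[
\sup_{Q_{r/2}(z)}|\nabla u|^2\le Cr^{-7}\int_{Q_r(z)}|u|^2 .
\]

\noindent(L2) \emph{Heat kernel} \cite{choulli-kayser,eidelman}. On bounded time intervals the Neumann heat kernel $\mathcal G$ of $\Om$ satisfies
\[
\mathcal G(t,x,y)\ge C^{-1}t^{-3/2}{\rm e}^{-C|x-y|^2/t},\qquad
|\nabla_y^l\mathcal G(t,x,y)|\le Ct^{-(3+l)/2}{\rm e}^{-|x-y|^2/(Ct)},\quad l=0,1,2 .
\]
Consequently $\|{\rm e}^{t\Delta}\|_{L^3\to L^\infty}\le C(1+t^{-1/2})$ for all $t>0$.

\medskip\noindent(L3) \emph{Scalar equations} \cite{LSU,lieberman}. Let $\dot w-\diver(\mathcal K\nabla w)\in L^p(Q)$ with $p>5/2$, where $\mathcal K$ lies between two positive constants, and let $w(0)$ be H\"older continuous. If $\mathcal K\partial_nw$ is bounded above on $\Sigma$, then $w$ is bounded above. If $\mathcal K\partial_nw$ is bounded, then $w$ is H\"older continuous on $\overline Q$. The estimates depend only on $Q$, $p$ and these bounds.

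\begin{proposition}[Local existence and uniqueness]\label{prop-local}
Let \eqref{ass} hold. Then there is a strong solution on some interval $[0,T_1]$. The time $T_1$ depends on the initial data only through their norms in $W^{11/6}_{12}(\Om)$, and it is uniform for starting times in a bounded interval. Strong solutions are unique, and $\theta>0$ if $\theta_0$ and $\thx$ are positive.
\end{proposition}

\begin{proof}
Extend $c$ and $\kappa$ to positive $C^1$ functions on $\R$ that are constant near $-\infty$.

\step{1}{The flow rule with frozen coefficients}
Let $\tilde m$ be continuous on $\overline Q$ and let $F\in L^p(Q;\R^3)$ for all $p<\infty$. Let $\mathcal S\subset L^2(Q;\R^3)$ be the bounded closed convex set of functions with values in $S$. For $\sigma\in\mathcal S$, let $m_\sigma$ solve
\[
A(\tilde m)\dot m-\e\Delta m=F-\sigma,\qquad\partial_nm=0,\qquad m(0)=m_0 .
\]
Testing the difference of two such equations by $\dot m_{\sigma_1}-\dot m_{\sigma_2}$ gives
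\[
\nu\|\dot m_{\sigma_1}-\dot m_{\sigma_2}\|^2_{L^2(Q)}\le-\int_Q(\sigma_1-\sigma_2)\cdot(\dot m_{\sigma_1}-\dot m_{\sigma_2}).
\]
So $\sigma\mapsto-\dot m_\sigma$ is monotone and continuous. By the existence theorem for variational inequalities \cite[Chapter~III]{KS}, some $\sigma\in\mathcal S$ satisfies $\int_Q\dot m_\sigma\cdot(\sigma'-\sigma)\le0$ for all $\sigma'\in\mathcal S$. This means $\sigma\in\partial\delta_S^*(\dot m_\sigma)$ almost everywhere.

The same test shows that this $m_\sigma$ is unique, and that $\dot m_\sigma\in L^2(Q;\R^3)$ depends continuously on $(\tilde m,F)\in C(\overline Q)\times L^2(Q)$. Since $\sigma$ is bounded, (L1) estimates $m_\sigma$ in every $W^{2,1}_p$.

\step{2}{Fixed point}
Let $T_1\le1$. Let $\mathcal C$ consist of the pairs $(\tilde m,\tilde U)$ on $[0,T_1]\times\overline\Om$ for which $(\tilde m-m_0,\tilde U-U_0)$ vanishes at $t=0$ and is $1$-Lipschitz for the distance $|x-y|+|t-s|^{1/2}$. This set is convex, and it is compact in the uniform norm. Extend its elements constantly in time to $[0,1]$, and let $\tilde\theta$ be the temperature corresponding to $\tilde U$.

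Solve the problem of Step~1 with $F=h-\nabla u_{\tilde m}-\phi'(\tilde m)-2a_0(\tilde\theta-\thc)\tilde m$. Then solve
\[
\frac{c(\tilde\theta)}{\kappa(\tilde\theta)}\dot U-\Delta U=A(\tilde m)\dot m\cdot\dot m+\delta_S^*(\dot m)+2a_0\tilde\theta\,\tilde m\cdot\dot m,\qquad\partial_nU=b(\thx-\tilde\theta),\qquad U(0)=U_0 .
\]
By (L1), $m$ is bounded in $W^{2,1}_{12}$ and $U$ in $W^{2,1}_6$, uniformly over $\mathcal C$. The latter space embeds into the parabolic H\"older space $C^{7/6,7/12}$. Hence the Lipschitz constant of $(m-m_0,U-U_0)$ on $[0,T_1]\times\overline\Om$ is at most $CT_1^{1/12}$. For small $T_1$ we obtain a map of $\mathcal C$ into itself. It is continuous by Step~1 and by uniqueness for the linear problem. Schauder's theorem gives a fixed point, which lies in every $W^{2,1}_p$ by (L1).

\step{3}{Sign of the temperature}
Since $m$ and $\theta$ are bounded, the right-hand side of \eqref{heat} is at least $-C\theta^2\ge-L|w|$ for some $L$. Let $w_*\ge0$ be the enthalpy of $\min\{\inf\theta_0,\inf_\Sigma\thx\}$, and put $y=w-w_*{\rm e}^{-Lt}$. Then $\dot y-\diver(\mathcal K\nabla y)\ge-L|y|$, and $\mathcal K\partial_ny\ge0$ wherever $y<0$ on $\Sigma$. Testing by the negative part of $y$ and applying Gronwall's lemma gives $y\ge0$.

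\step{4}{Uniqueness}
Let $\bar m$ and $\bar w$ be the differences of two solutions, and put $g=1+|\dot m_1|+|\dot m_2|$. Write $\|\cdot\|$ for the norm of $L^2(\Om)$. Test the two equations by $\dot{\bar m}$ and $\bar w$. The friction and the boundary term are monotone, and $\nabla w_2$ is bounded. Hence, with some $\nu>0$,
\begin{align*}
\nu\|\dot{\bar m}\|^2+\frac\e2\frac{\rm d}{{\rm d}t}\|\nabla\bar m\|^2&\le C\big(\|g\bar m\|+\|\bar w\|\big)\|\dot{\bar m}\|,\\
\frac12\frac{\rm d}{{\rm d}t}\|\bar w\|^2+\nu\|\nabla\bar w\|^2&\le C\|\bar w\|\|\nabla\bar w\|+C\|g\bar w\|\big(\|\dot{\bar m}\|+\|g\bar m\|+\|\bar w\|\big).
\end{align*}
We have $\|g\bar m\|\le C\|g\|_{L^6}\|\bar m\|_{H^1}$ and $\|g\bar w\|^2\le C\|g\|_{L^6}^2\|\bar w\|\|\bar w\|_{H^1}$. By Young's inequality, $y=\|\bar m\|^2+\e\|\nabla\bar m\|^2+\|\bar w\|^2$ satisfies $\dot y\le C\|g\|_{L^6}^4\,y$. The coefficient is integrable in time, so $y=0$.
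\end{proof}

\begin{proposition}[Bound of the magnetization]\label{prop-bound}
Every strong solution satisfies
\[
|m|^2\le C_*(1+\e^{-1/2}),
\]
where $C_*$ depends only on the quantities listed in Theorem~\ref{thm-main}.
\end{proposition}

\begin{proof}
Multiply \eqref{flow} by $m$ and use \eqref{A-structure}, \eqref{ass-phi} and $\theta\ge0$. This gives
\begin{equation}\label{rho-ineq}
\alpha\dot\rho-\e\Delta\rho+2b_0\rho^2\le C+|m||\nabla u_m|,\qquad\partial_n\rho=0 .
\end{equation}
Test by $\rho^2$ and use the $L^6$ bound of the demagnetizing field:
\[
\frac\alpha3\frac{\rm d}{{\rm d}t}\int_\Om\rho^3+2b_0\int_\Om\rho^4\le C\Big(1+\int_\Om\rho^3\Big).
\]
So $\int_\Om\rho^3\le C$, uniformly in $t$ and $\e$. By \eqref{rho-ineq}, $\dot\rho-(\e/\alpha)\Delta\rho+\rho$ is then majorized by a function bounded in $L^\infty(0,T;L^3(\Om))$. Duhamel's formula and (L2) yield
\[
\rho\le\sup\rho(0)+C\int_0^\infty{\rm e}^{-s}\big(1+(\e s)^{-1/2}\big)\dd s.\qedhere
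\]
\end{proof}

For the rest of this section we use the units of Section~\ref{sec-normal}. We consider a pair $(m,\theta)$ that is a strong solution on $[0,T]$ for all $T<T_*<\infty$ and satisfies
\begin{equation}\label{standing}
|m|\le M,\qquad M^2<3\kappa_\infty .
\end{equation}
This is \eqref{criterion} in the new units. Constants may depend on the data, on $M$ and $T_*$, and on the restriction of the solution to $[0,T_*/2]$. They do not depend on $T$, nor on the points $z$ and radii $r$ below.

The functions $f$ and $f_0$ are bounded in $L^\infty(0,T_*;L^p(\Om))$ for every $p<\infty$. Moreover,
\[
\int_\Om f_0\cdot\dot m=-\frac{\rm d}{{\rm d}t}\int_\Om\Big(\phi(m)-\frac{\thc}2|m|^2+\frac12m\cdot\nabla u_m-h\cdot m\Big)-\int_\Om\dot h\cdot m .
\]
The integrals on the right are bounded. So integrating \eqref{id-energy} gives
\begin{equation}\label{energy}
\sup_{t<T_*}\int_\Om e(t)\dd x\le C .
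\end{equation}

Let $r_0\le\min\{1,\sqrt{T_*/2}\}$ be small. For $z=(t_0,x_0)\in[T_*/2,T_*)\times\overline\Om$ and $r\le r_0$, define the \emph{local energies}
\[
X(z,r)=\sqrt r+\frac1r\sup_{t_0-r^2\le t\le t_0}\int_{\Om_r(x_0)}e(t)\dd x,\qquad
E(z,r)=\frac1{r^3}\int_{Q_r(z)}|\nabla m|^2\le2X(z,r).
\]
We need two geometric facts, valid for small $r_0$. First, $\Om_r(x_0)$ is star-shaped with respect to a ball of radius $r/8$, so Poincar\'e's inequality holds on it with constant $Cr$. Second, there is a \emph{Neumann cut-off} for $Q_r(z)$. By this we mean a smooth function $\eta\in[0,1]$, equal to $1$ on $Q_{r/2}(z)$ and to $0$ if $t\le t_0-r^2$ or $|x-x_0|\ge r$, such that
\[
\partial_n\eta=0,\qquad|\dot\eta|+|\nabla\eta|^2+|\nabla^2\eta|\le Cr^{-2}.
\]
To obtain its spatial factor, take a standard cut-off between the radii $5r/8$ and $7r/8$. Compose it with the map that moves points along the normals to $\Gamma$ and changes their distance $d$ from $\Gamma$ into $\varsigma(d)$. Here $0\le\varsigma(d)\le d$, $\varsigma=0$ for $d\le r/16$, and $\varsigma(d)=d$ for $d\ge r/8$.

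By \emph{rescaling at $(z,r)$} we mean moving $z$ to the origin and applying \eqref{scaling}. The functions $\theta,w,U,e,f,f_0,\sigma$ are multiplied by $r^2$, and $c,\kappa$ are replaced by $c(\cdot/r^2),\kappa(\cdot/r^2)$. We keep the old symbols, and write $Q_\lambda$ and $\Om_\lambda$ for the rescaled $Q_{\lambda r}(z)$ and $\Om_{\lambda r}(x_0)$. The identities \eqref{ident} and the values $X=X(z,r)$ and $E=E(z,r)$ are preserved. For every $\delta>0$, the rescaled functions satisfy
\begin{equation}\label{rescaled}
\begin{aligned}
&\|f(t)\|_{L^3}+\|f_0(t)\|_{L^3}\le Cr,\qquad|\sigma|\le Cr^2,\qquad\partial_nU=rb\,(r^2\thx-\theta),\\
&\theta\le Cw,\qquad\kappa\le Cc,\qquad\theta|c'|\le Cc,\qquad|U-kw|\le\delta w+C_\delta r^2 .
\end{aligned}
\end{equation}
Also $\sqrt r\le X$ and $\sup_t\int_{\Om_1}e\le X$. The trace inequality $\int_\Gamma|u|\le C\int_\Om(|\nabla u|+|u|)$ and the Sobolev inequality hold on the rescaled domain with uniform constants.

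\begin{proposition}[Weighted local estimate]\label{prop-weighted}
Assume \eqref{standing}, rescale at $(z,r)$, and put $\omega=(1+\theta)^{-1/3}$. Then
\begin{equation}\label{weighted}
\int_{Q_{1/2}}\Big(\omega\big(|\dot m|^2+\theta^2|m|^2\big)+\omega^{-2}|\nabla m|^2\Big)\le CX .
\end{equation}
Consequently,
\begin{equation}\label{flux}
\int_{Q_{1/2}}|\nabla m||\dot m|\le CX^{3/4}E^{1/4},\qquad
\|\dot m\|_{L^{3/2}(Q_{1/2})}+\|\theta m\|_{L^{3/2}(Q_{1/2})}\le CX^{1/2}(1+X)^{1/6}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta$ be a Neumann cut-off for $Q_1$. Integrals without a specified domain are over $Q_1$, and $\Sigma_1$ denotes the part of $\partial Q_1$ lying on $\Gamma$. Put
\[
g_1=\omega^2|\nabla\theta|,\qquad g_2=\omega^{-1}|\nabla m|,\qquad P=\int\eta^2\big(g_1^2+g_2^2+\omega|Z|^2\big).
\]
Note that $g_1g_2=\omega|\nabla\theta||\nabla m|$ and $|\nabla\rho|\le M|\nabla m|$.

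\step{1}{Testing the heat equation by $\eta^2\omega$}
Let $\Psi=\theta\omega$, $\Phi=\int_0^\theta\omega c\dd s$ and $\Upsilon=\int_0^\theta\omega\kappa\dd s$. Then
\begin{equation}\label{Psi}
\Psi\le\min\{\theta,\theta^{2/3}\},\qquad\omega\Psi\le\sqrt\theta,\qquad0\le\Psi'=\omega^4\big(1+\tfrac23\theta\big)\le\omega,\qquad\Phi+\Upsilon\le Cw .
\end{equation}
We test \eqref{id-heat} and use $\omega'=-\omega^4/3$ and $\partial_n\eta=\partial_n\rho=0$. Dropping the term $\sigma\cdot\dot m\ge0$, we get
\begin{equation}\label{test1}
\begin{aligned}
\int\eta^2\big(\mathcal D+\omega A(m)Z\cdot Z\big)\le{}&\int_{\Om_1}(\eta^2\Phi)\big|_{t=0}-\int\big(\Phi\,\partial_t\eta^2+\Upsilon\Delta\eta^2\big)\\
&-\int\Psi\nabla\eta^2\cdot\nabla\rho+\int\eta^2\Psi f\cdot m+Cr\int_{\Sigma_1}\eta^2\Psi,
\end{aligned}
\end{equation}
where
\[
\mathcal D=\frac\kappa3\omega^4|\nabla\theta|^2+\Psi|\nabla m|^2+\Psi'\nabla\theta\cdot\nabla\rho
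\ \ge\ \frac\kappa3g_1^2+\frac\theta{1+\theta}g_2^2-M\frac{1+2\theta/3}{1+\theta}g_1g_2 .
\]
This is the only place where the inequality $M^2<3\kappa_\infty$ is used. Fix $\kappa_1$ with $M^2/3<\kappa_1<\kappa_\infty$. The quadratic form $\frac{\kappa_1}3g_1^2+g_2^2-\frac23Mg_1g_2$ is positive definite. The original temperature is $\theta/r^2\ge\theta$. Hence there are $N,\nu>0$, independent of $r$, such that $\kappa\ge\kappa_1$ and $\mathcal D\ge\nu(g_1^2+g_2^2)$ wherever $\theta\ge N$. Where $\theta<N$ we have $g_2\le C|\nabla m|$, and $\kappa$ is bounded below. After decreasing $\nu$ we thus have everywhere
\[
\mathcal D\ge\nu(g_1^2+g_2^2)-C|\nabla m|^2 .
\]

The terms of \eqref{test1} containing $\Phi$ and $\Upsilon$ are at most $CX$. By \eqref{Psi} and \eqref{rescaled},
\begin{equation}\label{easy-terms}
\Psi|\nabla\eta^2||\nabla\rho|\le C\eta g_2\sqrt\theta,\qquad\int\Psi|f|\le\int\big(\theta+|f|^3\big)\le CX .
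\end{equation}
By the trace inequality, the boundary term is at most
\[
Cr\int\big(\eta^2\omega|\nabla\theta|+\theta\big)=Cr\int\big(\eta^2\omega^{-1}g_1+\theta\big)\le\delta P+C_\delta X .
\]
Young's inequality and absorption now give
\begin{equation}\label{P-bound}
P\le CX .
\end{equation}

\step{2}{Testing the equation for $\rho$}
It remains to separate the two summands of $Z=\dot m+\theta m$. Let $\beta=\theta^2\omega^4$. Then
\[
\beta\le\Psi,\qquad0\le\beta'\le2\theta\omega^4\le2\omega,\qquad|\beta''|\le C\omega^4,\qquad\omega\theta^2\le2\beta\theta+\theta .
\]
Test \eqref{id-rho} by $\eta^2\beta$. We have $|\nabla(\eta^2\beta)||\nabla\rho|\le C(\eta^2g_1g_2+\eta g_2\sqrt\theta)$. Use this, \eqref{easy-terms} and \eqref{P-bound}, and integrate by parts in time:
\begin{equation}\label{test2}
\int\eta^2\beta\theta|m|^2\le CX-\int\eta^2\beta\dot\rho\le CX+\int\eta^2\rho\,\beta'\dot\theta .
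\end{equation}
The term at $t=0$ was dropped because it has a favourable sign.

\step{3}{Testing the heat equation once more}
Put $\gamma=\beta'/c\ge0$. By \eqref{rescaled},
\[
(1+\kappa)\gamma\le C\theta\omega^4\le C\omega,\qquad\kappa|\gamma'|\le C\omega^4,\qquad\theta\gamma\le C\Psi,\qquad|(\theta\gamma)'|\le C\omega .
\]
Test \eqref{id-heat} by $\zeta=\eta^2\rho\gamma\ge0$. The boundary term is at most $Cr^3$, so
\begin{align*}
\int\eta^2\rho\,\beta'\dot\theta\le Cr^3&+\int\big(-\kappa\nabla\theta\cdot\nabla\zeta+\nabla(\theta\zeta)\cdot\nabla\rho\big)\\
&+\int\zeta\big(A(m)Z\cdot Z+\theta|\nabla m|^2-\theta f\cdot m+\sigma\cdot\dot m\big).
\end{align*}
The integrands obey
\begin{align*}
\kappa|\nabla\theta||\nabla\zeta|&\le C\big(\eta^2g_1^2+\eta^2g_1g_2+\eta g_1\sqrt\theta\big),\\
|\nabla(\theta\zeta)||\nabla\rho|&\le C\big(\eta^2g_2^2+\eta^2g_1g_2+\eta g_2\sqrt\theta\big),\\
\zeta\big(A(m)Z\cdot Z+\theta|\nabla m|^2+\theta|f||m|\big)&\le C\eta^2\big(\omega|Z|^2+g_2^2+\Psi|f|\big),\\
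\zeta|\sigma||\dot m|&\le Cr^2\eta^2\omega(|Z|+\theta)\le C\big(\eta^2\omega|Z|^2+r^4+\theta\big).
\end{align*}
So the right-hand side of \eqref{test2} is at most $C(P+X)\le CX$. Hence $\int\eta^2\omega\theta^2|m|^2\le CX$. Together with \eqref{P-bound} this proves \eqref{weighted}.

Finally,
\[
|\nabla m||\dot m|=\big(\omega|\dot m|^2\big)^{1/2}\big(\omega^{-2}|\nabla m|^2\big)^{1/4}\big(|\nabla m|^2\big)^{1/4},\qquad
\|u\|_{L^{3/2}}\le\Big(\int\omega|u|^2\Big)^{1/2}\Big(\int(1+\theta)\Big)^{1/6}.
\]
Thus \eqref{flux} follows from \eqref{weighted} by H\"older's inequality.
\end{proof}

\begin{proposition}[Decay of the local energy]\label{prop-decay}
Assume \eqref{standing}. There is $\mu\in(0,\frac12]$ such that $X(z,r)\le Cr^\mu$ for all $z\in[T_*/2,T_*)\times\overline\Om$ and $r\le r_0$. Moreover, $m$ is uniformly H\"older continuous on $[0,T_*)\times\overline\Om$.
\end{proposition}

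\begin{proof}
We divide the proof into four steps.

\step{1}{The energy concentrates only if the exchange energy does}
We claim that there are $\tau\in(0,\frac14]$ and $C_0\ge1$ such that, after decreasing $r_0$,
\begin{equation}\label{one-step}
X(z,\tau r)\le\tfrac12X(z,r)+C_0E(z,r)\qquad\text{for }r\le r_0 .
\end{equation}
Rescale at $(z,r)$, and let $\mathcal G$ now denote the Neumann heat kernel of the rescaled domain. Let $\eta$ be a Neumann cut-off for $Q_{1/2}$, and put
\[
\varphi(t,x)=\eta(t,x)\,\mathcal G\big(k(\tau^2-t),0,x\big),\qquad t\le0 .
\]
Then $\varphi\ge0$ and $\partial_n\varphi=0$. By (L2),
\[
\varphi\ge C^{-1}\tau^{-3}\text{ on }Q_\tau,\qquad|\dot\varphi+k\Delta\varphi|\le C,\qquad\varphi+|\dot\varphi|+|\nabla\varphi|+|\Delta\varphi|\le C_\tau .
\]
The middle bound is independent of $\tau$, because $\dot\varphi+k\Delta\varphi$ vanishes on $Q_{1/4}$.

Test \eqref{id-energy} by $\varphi$ up to a time $t_1\in[-\tau^2,0]$. With integrals over $Q_{1/2}$, this gives
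\begin{align*}
\int_{\Om_{1/2}}(\varphi e)(t_1)\le{}&\int w|\dot\varphi+k\Delta\varphi|\\
&+C_\tau\int\Big(|\nabla m|^2+|U-kw|+|\nabla m||\dot m|+|f_0||\dot m|\Big)+C_\tau r^3 .
\end{align*}
By \eqref{rescaled} and \eqref{flux}, $\int|f_0||\dot m|\le Cr(1+X)\le C\sqrt r\,X$. For every $\delta>0$ we also have
\[
\int\big(|U-kw|+|\nabla m||\dot m|\big)\le\delta X+C_\delta(E+r^2).
\]
Therefore
\[
X(z,\tau r)\le\big(C\tau^2+\sqrt\tau+C_\tau\delta+C_{\tau,\delta}\sqrt r\,\big)X+C_{\tau,\delta}E .
\]
Choosing first $\tau$, then $\delta$, and then $r_0$ gives \eqref{one-step}.

\step{2}{Summability over the scales}
Fix $z$, and put $r_j=\tau^jr_0$, $X_j=X(z,r_j)$ and $E_j=E(z,r_j)$. We work in the unscaled variables. Duhamel's formula for \eqref{id-rho} at the point $z$, together with $\rho\ge0$ and (L2), gives
\begin{equation}\label{green}
\int_0^{t_0}\!\!\int_\Om\mathcal G(t_0-t,x_0,x)|\nabla m|^2\dd x\dd t\le\sup\rho(0)+C\int_0^{t_0}(1+s^{-1/2})\dd s\le C .
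\end{equation}
Let $\lambda=1/(8C_0)$. Split $Q_{r_j}(z)$ at the time $t_0-\lambda r_j^2$. The later part contributes at most $2\lambda X_j$ to $E_j$. Thus
\[
E_j\le2\lambda X_j+E_j',\qquad E_j'=\frac1{r_j^3}\int_{t_0-r_j^2}^{t_0-\lambda r_j^2}\!\!\int_{\Om_{r_j}(x_0)}|\nabla m|^2 .
\]
On the region defining $E_j'$, the kernel in \eqref{green} is at least $C^{-1}r_j^{-3}$. These regions have bounded overlap, so $\sum_jE_j'\le C$. By \eqref{one-step}, $X_{j+1}\le\frac34X_j+C_0E_j'$, while $X_0\le C$ by \eqref{energy}. Hence, uniformly in $z$,
\begin{equation}\label{summable}
\sum_{j\ge0}X_j\le C .
\end{equation}

\step{3}{Decay of the exchange energy at a scale where $X\le1$}
Rescale at $(z,r)$, and suppose $X\le1$. Let $\langle m\rangle$ be the mean of $m$ over $Q_{1/2}$. The norms $\|\cdot\|_p$ below are those of $L^p(Q_{1/2})$. Poincar\'e's inequality at each time and \eqref{flux} give
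\begin{equation}\label{poincare}
\|m-\langle m\rangle\|_2\le C\big(\|\nabla m\|_2+\|\dot m\|_1\big)\le CX^{1/2}.
\end{equation}
Since $m$ is bounded, also $\|m-\langle m\rangle\|_3\le CX^{1/3}$. With $A_0=A(\langle m\rangle)$, equation \eqref{id-m} becomes
\[
A_0\dot m-\Delta m=F,\qquad F=(A_0-A(m))\dot m-\theta m+f .
\]
By \eqref{rescaled} and \eqref{flux},
\[
\|F\|_{3/2}\le CX^{1/2},\qquad\|F\|_1\le C\|m-\langle m\rangle\|_3\|\dot m\|_{3/2}+CX\le CX^{5/6}.
\]
Interpolation yields $\|F\|_{10/7}\le\|F\|_1^{1/10}\|F\|_{3/2}^{9/10}\le CX^{8/15}$.

Let $v$ solve $A_0\dot v-\Delta v=F\chi_{Q_{1/2}}$ on the whole rescaled domain, with $\partial_nv=0$ and $v(-\frac14)=0$. The symmetric part of $A_0^{-1}$ is uniformly positive definite. Multiply the equation by $A_0^{-1}$, test by $v$, and use the embedding of $L^\infty(L^2)\cap L^2(H^1)$ into $L^{10/3}$. This gives
\[
\|v\|_2^2+\|\nabla v\|_2^2\le C\|F\|_{10/7}^2\le CX^{16/15}.
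\]
The function $u=m-\langle m\rangle-v$ solves $A_0\dot u=\Delta u$ in $Q_{1/2}$, and $\|u\|_2^2\le CX$. By (L1), $|\nabla u|^2\le CX$ on $Q_{1/4}$. Consequently,
\begin{equation}\label{E-decay}
E(z,\lambda r)\le C\lambda^2X+C\lambda^{-3}X^{16/15}\qquad\text{for all }0<\lambda\le1 .
\end{equation}
For $\lambda>\frac14$ this is immediate from $E\le2X$.

\step{4}{Iteration}
Suppose $X_j\le1$. Iterate \eqref{one-step} $K$ times, and use \eqref{E-decay} with $\lambda=\tau^i$. Since $2\tau^2<1$,
\[
X_{j+K}\le2^{-K}X_j+C_0\sum_{i=0}^{K-1}2^{i+1-K}E_{j+i}\le C_12^{-K}X_j+C_KX_j^{16/15},
\]
with $C_1$ independent of $K$. Fix $K$ with $C_12^{-K}\le\frac14$, and then $\delta_0\le1$ with $C_K\delta_0^{1/15}\le\frac14$. Now $X_j\le\delta_0$ implies $X_{j+K}\le\frac12X_j$.

By \eqref{summable}, $X_j\le\delta_0$ holds for some $j\le C/\delta_0$. By \eqref{one-step}, $X_{i+1}\le CX_i$ for all $i$. Hence $X_i\le C2^{-i/K}$ for all $i$, uniformly in $z$. This proves $X(z,r)\le Cr^\mu$ for some $\mu\in(0,\frac12]$.

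By \eqref{poincare}, the mean oscillation of $m$ over $Q_{r/2}(z)$ is at most $Cr^{\mu/2}$ for small $r$. Campanato's criterion gives the H\"older continuity for $t\ge T_*/2$. On $[0,T_*/2]$ it holds because the solution is strong.
\end{proof}

\begin{proposition}[Continuation]\label{prop-cont}
Under \eqref{standing}, the solution extends as a strong solution beyond $T_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: The enthalpy as a potential.}
Extend $w(t)$ by zero outside $\Om$. By Proposition~\ref{prop-decay} and \eqref{energy},
\[
\int_{B_R(x)}w(t)\le CR^{1+\mu}\qquad\text{for all }x\in\R^3,\ R>0,\ t<T_* .
\]
Summing over dyadic shells, we get for $\lambda>0$
\[
\sup_x\int_{\R^3}\frac{{\rm e}^{-\lambda|x-y|}}{4\pi|x-y|}\,w(t,y)\dd y\le C\lambda^{-\mu}.
\]
By Schur's test, $w^{1/2}(\lambda^2-\Delta)^{-1}w^{1/2}$ has norm at most $C\lambda^{-\mu}$ on $L^2(\R^3)$. Equivalently,
\[
\int_{\R^3}wv^2\le C\lambda^{-\mu}\int_{\R^3}\big(|\nabla v|^2+\lambda^2v^2\big)\qquad\text{for }v\in H^1(\R^3).
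\]
Taking $\lambda$ large and using an extension operator, we obtain for every $\delta>0$
\begin{equation}\label{kato}
\int_\Om w(t)\,v^2\le\delta\int_\Om|\nabla v|^2+C_\delta\int_\Om v^2\qquad\text{for }v\in H^1(\Om),\ t<T_* .
\end{equation}

\step{2}{Integrability of every order}
By Proposition~\ref{prop-decay}, $A(m)$ has a fixed modulus of continuity. So (L1), applied to \eqref{id-m}, gives for $p>3$ and $t<T_*$
\begin{equation}\label{maxreg}
\|m\|_{W^{2,1}_p((0,t)\times\Om)}\le C_p\big(1+\|w\|_{L^p((0,t)\times\Om)}\big).
\end{equation}
The right-hand side of \eqref{heat} is bounded in modulus by $C(1+|\dot m|^2+w^2)$. Test \eqref{heat} by $w^{q-1}$ with $q\ge3$. The boundary term is bounded above. Young's inequality and \eqref{maxreg} with $p=q+1$ yield
\[
\int_\Om w(t)^q+\int_0^t\!\!\int_\Om|\nabla w^{q/2}|^2\le C+C\int_0^t\!\!\int_\Om\big(w^{q+1}+|\dot m|^{q+1}\big)\le C+C\int_0^t\!\!\int_\Om w^{q+1},
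\]
with constants depending on $q$. Apply \eqref{kato} with $v=w^{q/2}$ and small $\delta$, and then Gronwall's lemma. It follows that $w$ is bounded in $L^\infty(0,T_*;L^q(\Om))$ for every $q$. By \eqref{maxreg}, $m$ is bounded in every $W^{2,1}_p$ up to $T_*$.

\step{3}{Regularity of the temperature}
The right-hand side $F$ of \eqref{heat} is now bounded in every $L^p$, and $\mathcal K\partial_nw=b(\thx-\theta)$ is bounded above. By (L3), $w$ is bounded. Then the boundary flux is bounded too, and (L3) shows that $w$ is uniformly H\"older continuous. Apply (L1) to
\[
\mathcal K^{-1}\dot U-\Delta U=F,\qquad\partial_nU=b(\thx-\theta).
\]
Since $\theta$ is a Lipschitz function of the bounded function $U$, interpolation estimates the boundary norm in (L1) by $\delta\|U\|_{W^{2,1}_p}+C_\delta$ for any $\delta>0$. So $U$, and with it $\theta$, is bounded in every $W^{2,1}_p$ up to $T_*$.

Thus the traces $(m(t),\theta(t))$ satisfy \eqref{ass-ic} at the time $t$, with norms bounded as $t\uparrow T_*$. Proposition~\ref{prop-local}, started close enough to $T_*$, extends the solution.
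\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Constant heat capacity and small exchange energy}\label{sec-constant}

We return to the original units and consider the free energy
\[
\psi(m,\theta)=\phi(m)+a_0(\theta-\thc)|m|^2+c\,\theta(1-\ln\theta),
\]
with constant heat capacity $c>0$ and constant conductivity $\kappa>0$. Then \eqref{ass-c} holds. This is the critical case of \eqref{scaling}.

\begin{theorem}\label{thm-constant}
Let \eqref{ass} hold with constant $c$ and $\kappa$.
\begin{enumerate}
\item[\rm(i)] For every $R>0$ there is $\e_0>0$, depending only on $R$, $\Om$, $\mu_0$, $\phi$, $\alpha$, $a_0$, $\thc$, $S$ and $\kappa$, with the following property. If $\e<\e_0$ and $|m_0|,|h|\le R$, then \eqref{system} has exactly one strong solution on $[0,T]$ for every $T>0$.
\item[\rm(ii)] For arbitrary $\e>0$, the maximal existence time $T_*$ can be finite only if
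\[
\limsup_{t\uparrow T_*}\|m(t)\|_{L^\infty(\Om)}^2\ge\frac{3\alpha\kappa}{2a_0\e}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The constant $C_*$ does not depend on $\e$, so \eqref{main-cond} holds for small $\e$. This proves (i). If $T_*<\infty$ and the inequality in (ii) fails, then \eqref{criterion} holds on some interval $[t_1,T_*)$. Taking $t_1$ as the initial time in Proposition~\ref{prop-cont} contradicts the maximality of $T_*$.
\end{proof}

The threshold $\e_0$ does not depend on $\nabla m_0$, on the temperature data, on $c$, or on the precession. In particular it covers initial magnetizations that oscillate arbitrarily fast, such as those generating the Young measures of \cite{BKR}. Here $\e$ is small at fixed $\kappa$, as in the mesoscopic model, which drops the exchange energy and retains heat conduction.

\begin{remark}
With $M=\|m\|_{L^\infty}$, condition \eqref{criterion} can be written in the dimensionless form
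\[
\frac{a_0M^2}{c}<\frac32\,\frac{\kappa/c}{\e/\alpha}.
\]
It compares the magnetic entropy per unit heat capacity with the ratio of the thermal to the magnetic diffusivity. We do not know whether singularities can form when it fails. Our proof also uses that $A$ does not depend on the temperature and that the conductivity is isotropic. The passage $\e\to0$ itself is not addressed here.
\end{remark}

\end{document}
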